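\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\defn{\begin{definition}\upshape}
\def\edefn{\end{definition}}

\title{Infinite Lascar ranks in $\omega$-categorical\\ stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
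We construct an $\omega$-categorical stable expansion $G$ of an elementary abelian $p$-group in which every countable ordinal is the Lascar rank of a connected type-definable subgroup. So the finite rank theorem of Cherlin, Harrington and Lachlan does not localize to types. More generally, $G$ type-defines a universal module over each countable locally finite $\F$-algebra, with no further induced structure.

The same group has an infinite definable family of infinite subgroups with pairwise trivial intersections. Hence the Evans--Wagner theorem on definable subgroups does not extend to stable groups.
\end{abstract}

\section{Introduction}

An $\omega$-categorical superstable theory is $\omega$-stable by a theorem of Lachlan \cite{la}, and its Morley rank is finite by a theorem of Cherlin, Harrington and Lachlan \cite{chl}. Stability alone is not enough, since Hrushovski's pseudoplane \cite{hr} is $\omega$-categorical, stable and not superstable. One may still hope that finiteness of rank survives wherever the rank is defined.

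\defn
In a stable theory, the {\em Lascar rank} $\U$ is the least function from complete types to the ordinals together with $\infty$ such that $\U(q)\geq\gamma+1$ whenever $q$ has a forking extension of rank at least $\gamma$. The rank of a type-definable set is the supremum of the ranks of its types.
\edefn

For Morley rank the hope is justified. A type of ordinal Morley rank contains a formula of the same rank, and \cite{chl} applies to the structure induced on this formula. Lascar rank is not witnessed by formulas, which leaves the following problem.

\begin{question}[Rank gap]\label{q1}
In an $\omega$-categorical stable theory, is the Lascar rank of every type either finite or $\infty$?
\end{question}

This is a local form of the question whether $\omega$-categorical supersimple theories have finite rank, which was studied by Evans and Wagner \cite{ew}. They showed that in an $\omega$-categorical CM-trivial simple theory, each {\em finitely based} regular type is non-orthogonal to a type of rank~1. Question \ref{q1} is also a first order counterpart of Newelski's ${\cal M}$-gap conjecture for small profinite structures \cite{ne}.

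The strongest evidence for a positive answer comes from groups. As usual in model theory, a group may carry additional structure. Two subgroups are {\em commensurable} if their intersection has finite index in both. The next result is from \cite{ew}; its superstable case goes back to \cite{bcm,chl,hp}.

\begin{fact}\label{EW}
An $\omega$-categorical supersimple group has finite rank, and each of its definable subgroups is commensurable with an $\acl^{eq}(\emptyset)$-definable one.
\end{fact}

\begin{question}\label{q2}
Is every $\omega$-categorical stable group superstable? Is at least each of its definable subgroups commensurable with an $\acl^{eq}(\emptyset)$-definable one?
\end{question}

We do not know a printed source for the two questions in exactly this form, nor any earlier answer. We answer both negatively with a single example. Throughout, $p$ is a fixed prime, and type-definable sets are taken in a monster model.

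\begin{theorem}\label{A}
There is an $\omega$-categorical stable expansion $G$ of an infinite elementary abelian $p$-group with the following properties.\\
(i) Every countable ordinal is the Lascar rank of a connected type-definable subgroup of $G$.\\
(ii) $G$ has an infinite, uniformly definable family of infinite subgroups with pairwise trivial intersections. None of them is commensurable with an $\acl^{eq}(\emptyset)$-definable subgroup.\\
In particular, $G$ is neither superstable nor one-based.
\end{theorem}

Part (i) is optimal, as no uncountable ordinal is a Lascar rank in a countable stable theory (Remark \ref{countable}). We deduce it from a universality property. Algebras are associative, unital and non-zero, modules are left modules, and an algebra is {\em locally finite} if its finitely generated subalgebras are finite.

\begin{theorem}\label{B}
The group $G$ in Theorem \ref{A} can be chosen so that for every countable locally finite $\F$-algebra $R$ there is a subgroup $P\le G$, type-definable over a countable set, on which $R$ acts by relatively definable endomorphisms, and such that:\\
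(i) every countable $R$-module embeds into $P$;\\
(ii) every relatively definable subset of $P^n$ is a Boolean combination of sets given by equations $r_1x_1+\dots+r_nx_n=c$, where $r_i\in R$ and $c\in P$.
\end{theorem}

Local finiteness cannot be dropped (Remark \ref{necessary}). As further consequences, an $\omega$-categorical stable theory can have a regular type orthogonal to all types of finite rank, and a minimal type whose geometry is projective over an infinite field. Our group is abelian and not supersimple. So it has no bearing on the question about supersimple theories mentioned above, or on the conjecture from \cite{bcm} that $\omega$-categorical stable groups are abelian-by-finite.

The construction is an amalgamation in the style of \cite{hr}; see \cite{wa} for an exposition and \cite{he,ev} for later developments. The real-valued predimension, the function bounding it from below and the choice of an irrational parameter are Hrushovski's ideas, and our proof of stability follows the usual pattern for such constructions. We add two ingredients. The first is a predimension which charges for a distinguished subgroup but not for the vectors inside it. This lets the distinguished subgroups be infinite and carry structure of their own. The second is to repeat the construction inside each of these subgroups, infinitely many times, with prices growing so fast that a tuple of given length sees only boundedly many levels. Infinite ranks then come from a well-ordered chain of subspaces, the device by which Krupi\'nski and Wagner \cite{kw} realized all countable ordinals as ranks of small compact $G$-groups.

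\section{Definitions and facts}

We write $\dim$ for dimension over $\F$. We use a countable language with countably many sorts. In this setting, the Ryll-Nardzewski theorem says that a countable structure is $\omega$-categorical iff its automorphism group has finitely many orbits on each finite product of sorts. All models of its theory are then $\omega$-saturated.

The following facts are standard; see for example \cite{pi}.

\begin{fact}\label{stab}
(i) A countable theory is stable if over each of its models of size $2^{\aleph_0}$ there are at most $2^{\aleph_0}$ types of finite tuples.\\
(ii) In a stable theory, types over arbitrary sets are definable. So the trace of a definable set on $P^n$, for any set $P$, is the trace of a set definable over $P$.\\
(iii) In a stable theory, a type over a model $N$ has a unique global non-forking extension, namely its only $N$-invariant global extension.\\
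(iv) In a stable theory, a stationary type of Lascar rank $\omega^\beta$ is regular and orthogonal to every type of smaller rank.
\end{fact}

The next notion is due to Gulliksen \cite{gu}.

\defn
The {\em length} of a Noetherian module $W$ is the ordinal
$$\ell(W)=\sup\{\ell(W/W')+1: W'\mbox{ a non-zero submodule of }W\}.$$
If $W$ is not Noetherian, we put $\ell(W)=\infty$.
\edefn

Now, we recall Hrushovski's choice of parameters. For a real $\alpha>0$ and $n\geq 1$ put
$$\eta_n(\alpha)=\min\{\alpha-l/k:\ l\in{\mathbb Z},\ 1\le k\le n,\ l/k<\alpha\}.$$
These numbers are positive and non-increasing in $n$.

\defn
A real $\alpha>0$ is {\em admissible} if it is irrational and $\sum_n\eta_n(\alpha)=\infty$. For such $\alpha$ define $f_\alpha(0)=0$ and $f_\alpha(n)=\alpha+\sum_{k=1}^{n-1}\eta_k(\alpha)$ for $n\geq 1$.
\edefn

So $f_\alpha$ is increasing and unbounded, and $f_\alpha(1)=\alpha$. We include the short proof that admissible numbers exist.

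\begin{fact}\label{admissible}
The admissible numbers are dense in $(0,\infty)$.
\end{fact}
{\em Proof.} At a rational $a/b$ we have $\eta_n(a/b)\geq 1/(bn)$, so the series diverges there. Each $\eta_n$ is continuous from the left. Hence, for every $C$, the set $\{\alpha:\sum_n\eta_n(\alpha)>C\}$ contains an open interval ending at any given positive rational, and so it has dense interior. Apply the Baire category theorem. \hfill $\blacksquare$\\

The last observation of this section explains the hypothesis of Theorem \ref{B}.

\begin{remark}\label{necessary}
Let $P$ be a type-definable subgroup of an $\omega$-categorical abelian group $G$. Then the ring of relatively definable endomorphisms of $P$ is locally finite.
\end{remark}
{\em Proof.} By compactness, finitely many such endomorphisms are restrictions of functions $G\to G$ definable over one finite set. The same is then true of all elements of the ring they generate, and only finitely many functions are definable over a finite set. \hfill $\blacksquare$

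\section{Configurations of submodules}

In this section, we study one level of the construction. Fix a finite $\F$-algebra $R$ and an admissible $\alpha$, and write $f=f_\alpha$ and $\eta_n=\eta_n(\alpha)$.

\defn
A {\em configuration} is an $R$-module $V$ together with a family $(H_i)_{i\in I}$ of submodules. A {\em part} of it is a pair $X=(V_X,I_X)$, where $V_X$ is a submodule of $V$ and $I_X\subseteq I$. We put $H_i^X=H_i\cap V_X$ for $i\in I_X$, and $H_i^X=0$ for $i\notin I_X$.
\edefn

A part is itself a configuration. Inclusion, intersection and sum of parts are defined coordinatewise, the sum of index sets being their union. The {\em size} of a finite part $X$ is $\dim V_X+|I_X|$, and its {\em predimension} is
$$\delta(X)=\dim V_X+\alpha|I_X|-\sum_i\dim H_i^X.$$
Since $H_i^X\cap H_i^Y=H_i^{X\cap Y}$, for finite $X$ and $Y$ we have
\begin{equation}\label{submod}
\delta(X)+\delta(Y)-\delta(X\cap Y)-\delta(X+Y)=\sum_i\dim\frac{H_i^{X+Y}}{H_i^X+H_i^Y}.
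\end{equation}
In particular, the left-hand side is a non-negative integer. If $\sigma_X:\bigoplus_{i\in I_X}H_i^X\to V_X$ denotes the sum map, we also have
\begin{equation}\label{index}
\delta(X)=\alpha|I_X|+\dim\coker\sigma_X-\dim\ker\sigma_X.
\end{equation}

\defn
Let $X,Y,Z$ be parts, not necessarily finite.\\
(i) $X$ and $Y$ are {\em free} if $H_i^{X+Y}=H_i^X+H_i^Y$ for all $i$.\\
(ii) $X$ is {\em strong in} $Z$, written $X\le Z$, if $X\subseteq Z$ and $\delta(W\cap X)\le\delta(W)$ for every finite $W\subseteq Z$. A part is {\em strong} if it is strong in the whole configuration.\\
(iii) A configuration is {\em sparse} if $\delta(W)\geq f(|I_W|)$ for each of its finite parts $W$.
\edefn

Directly from the definition, $\le$ is transitive, and finite intersections and directed unions of strong parts are strong. By (\ref{submod}), a finite $X\subseteq Z$ is strong in $Z$ iff $\delta(X)\le\delta(W)$ for all finite $W$ with $X\subseteq W\subseteq Z$. In a sparse configuration, a finite part with non-empty index set has predimension at least $\alpha$. This gives

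\begin{remark}\label{cheap}
In a sparse configuration, every finite part $X$ with $\delta(X)\le\alpha$ is strong.
\end{remark}

\begin{lemma}\label{amalgam}
Let a finite configuration $E$ be the sum of two free parts $B$ and $C$, and put $A=B\cap C$. Assume that $B$ and $C$ are sparse, $A\le B$ and $A\le C$. Then $E$ is sparse, $B\le E$ and $C\le E$.
\end{lemma}
{\em Proof.} By freeness, $H_i=H_i^B+H_i^C$ for all $i$. Let $B\subseteq X\subseteq E$. By the modular law, $X=B+(X\cap C)$ and $H_i^X=H_i^B+H_i^{X\cap C}$ for all $i$. So (\ref{submod}) yields
$$\delta(X)-\delta(B)=\delta(X\cap C)-\delta(A)\geq 0.$$
Thus $B\le E$, and symmetrically $C\le E$.

Now, let $X$ be any part, and $n=|I_X|$. We must show that $\delta(X)\geq f(n)$. By (\ref{index}), replacing $V_X$ with $\sum_{i\in I_X}H_i$ does not increase $\delta(X)$, so assume that $V_X$ is this sum. Then $H_i^{X\cap B}=H_i^B$ and $H_i^{X\cap C}=H_i^C$ for $i\in I_X$. Hence $X\cap B$ and $X\cap C$ are free with sum $X$, and
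$$\delta(X)=\delta(X\cap B)+\theta,\qquad\mbox{where }\ \theta=\delta(X\cap C)-\delta(X\cap A)\geq 0.$$
Put $k=|I_X\setminus I_B|$. By symmetry, we can assume that $k\le|I_X\setminus I_C|$, and so $k\le n-k$. As $B$ is sparse, $\delta(X\cap B)\geq f(n-k)$, which settles the case $k=0$. If $k\geq 1$, then $\theta=\alpha k-l$ for an integer $l$, and $\theta\neq 0$ because $\alpha$ is irrational. Therefore
$$\theta\geq k\eta_k\geq\sum_{j=n-k}^{n-1}\eta_j=f(n)-f(n-k),$$
and again $\delta(X)\geq f(n)$. \hfill $\blacksquare$\\

For a finite part $X$ of a sparse configuration put
$$d(X)=\inf\{\delta(Y):Y\supseteq X\mbox{ finite}\}.$$
There may be arbitrarily large parts attaining this infimum, because the $H_i$ may be infinite. The next lemma finds a small one.

\begin{lemma}\label{closure}
There is a function $F_\alpha:\omega\to\omega$ with $F_\alpha(k)\geq k$, depending only on $\alpha$, with the following property. In a sparse configuration, each part $X$ of size at most $k$ is contained in a part $Y$ of size at most $F_\alpha(k)$ such that $\delta(Y)=d(X)$. In particular, $Y$ is strong.
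\end{lemma}
{\em Proof.} We have $\delta(X)\le(1+\alpha)k$. Choose $n$ with $f(n)>(1+\alpha)k$. If $Z\supseteq X$ is finite and $\delta(Z)\le\delta(X)$, then $|I_Z|<n$, and $\delta(Z)$ is a non-negative element of $\alpha|I_Z|+{\mathbb Z}$. So only finitely many values $\delta(Z)$ arise in this way, and we can choose $Z$ with $\delta(Z)=d(X)$.

The part $(\im\sigma_Z,I_Z)$ has predimension $\alpha|I_Z|-\dim\ker\sigma_Z$, which is non-negative. Hence the module $S=\sigma_Z^{-1}[V_X]$ has dimension at most $k+\alpha n$. For $i\in I_Z$ let $S_i\subseteq H_i^Z$ be the $i$-th projection of $S$, and put
$$Y=\Big(V_X+\sum_{i\in I_Z}S_i,\ I_Z\Big).$$
The size of $Y$ is at most $k+n(k+\alpha n)+n$. The sum map $\bigoplus S_i\to V_Y$ has kernel $\ker\sigma_Z$. Its cokernel is isomorphic to $V_X/(V_X\cap\im\sigma_Z)$, which embeds into $\coker\sigma_Z$. Since $S_i\subseteq H_i^Y$, formula (\ref{index}) gives
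$$\delta(Y)\le\alpha|I_Z|+\dim V_Y-\sum_{i\in I_Z}\dim S_i\le\delta(Z).$$
Thus $\delta(Y)=d(X)$. \hfill $\blacksquare$\\

Vectors taken from the distinguished submodules can be added to a strong part without side effects. This will keep different levels of the construction from interfering with each other.

\begin{lemma}\label{thicken}
Let $X$ be a finite strong part. For $i\in I_X$ let $S_i$ be a finite submodule with $H_i^X\subseteq S_i\subseteq H_i$. Then $Y=(V_X+\sum_i S_i,\,I_X)$ is strong, and $H_i^Y=S_i$ for all $i\in I_X$.
\end{lemma}
{\em Proof.} We have $\dim V_Y\le\dim V_X+\sum_i\dim(S_i/H_i^X)$, whence
$$\delta(Y)\le\delta(X)-\sum_{i\in I_X}\dim(H_i^Y/S_i).$$
As $X$ is strong, the last sum vanishes and $\delta(Y)=\delta(X)$. The latter equality implies that $Y$ is strong. \hfill $\blacksquare$

\begin{lemma}\label{independence}
Let $X^*$ and $Y^*$ be strong parts of a sparse configuration. Assume that for every finite $X\subseteq X^*$ the number
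\begin{equation*}\tag{$*$}
\inf\{d(X+Y)-d(Y):Y\subseteq Y^*\mbox{ finite}\}
\end{equation*}
does not change when $Y$ is required to lie in $X^*\cap Y^*$. Then $X^*$ and $Y^*$ are free, and $X^*+Y^*$ is strong.
\end{lemma}
{\em Proof.} We first prove a finite approximation.\\[3mm]
{\bf Claim} Let $X_0\subseteq X^*$ and $Y_0\subseteq Y^*$ be finite, and $0<\varepsilon<1$. There are finite free parts $X$ and $Y$ with $X_0\subseteq X\subseteq X^*$, $Y_0\subseteq Y\subseteq Y^*$ and $\delta(X+Y)<d(X+Y)+\varepsilon$.\\[2mm]
{\em Proof of Claim.} Choose a finite $Z\subseteq X^*\cap Y^*$ such that $d(X_0+Z)-d(Z)$ exceeds the infimum $(*)$ for $X_0$ by less than $\varepsilon$. By Lemma \ref{closure}, there are finite $X\supseteq X_0+Z$ and $Y\supseteq Y_0+Z$ with $\delta(X)=d(X_0+Z)$ and $\delta(Y)=d(Y_0+Z)$. Intersecting with a strong part does not increase $\delta$, so we can assume that $X\subseteq X^*$ and $Y\subseteq Y^*$. Note that $\delta(Y)=d(Y)$ and $Z\subseteq X\cap Y$. Therefore
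\begin{align*}
d(X+Y)\le\delta(X+Y)&\le\delta(X)-\delta(X\cap Y)+\delta(Y)\\
&\le d(X_0+Z)-d(Z)+d(Y)\\
&<d(X_0+Y)+\varepsilon\le d(X+Y)+\varepsilon.
\end{align*}
This gives the required inequality. It also shows that the integer (\ref{submod}) is less than 1, so $X$ and $Y$ are free. \hfill $\square$\\

Each element of $H_i^{X^*+Y^*}$ lies in $H_i^{X_0+Y_0}$ for some finite $X_0\subseteq X^*$ and $Y_0\subseteq Y^*$. By the Claim, it lies in $H_i^{X^*}+H_i^{Y^*}$. So $X^*$ and $Y^*$ are free.

Let $W$ be any finite part. Choose $X_0$ and $Y_0$ with $W\cap(X^*+Y^*)\subseteq X_0+Y_0$, and take $X,Y$ as in the Claim. Then $W\cap(X^*+Y^*)=W\cap(X+Y)$, and by (\ref{submod}),
$$\delta(W\cap(X+Y))\le\delta(W)+\delta(X+Y)-\delta(W+X+Y)<\delta(W)+\varepsilon.$$
As $\varepsilon$ is arbitrary, $X^*+Y^*$ is strong. \hfill $\blacksquare$

\section{Construction of an $\boldsymbol{\omega}$-categorical stable group}

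In the first part of this section, we nest configurations along a tree and form a generic structure. Then we prove that its theory is $\omega$-categorical (Proposition \ref{categorical}) and stable (Proposition \ref{stable}).

Using Fact \ref{admissible}, choose admissible numbers $\alpha_0,\alpha_1,\dots$ and define a function $g$ by simultaneous recursion on $m$, so that
$$g(k,0)=k,\qquad g(k,m+1)=(m+2)\,F_{\alpha_m}(g(k,m))+k,$$
$$\alpha_0<1/2,\qquad \alpha_m\geq g(m,m)\ \mbox{ for }m\geq 1.$$
This is possible, because $g(\cdot,m)$ depends only on $\alpha_0,\dots,\alpha_{m-1}$. By induction, $g(k,m)\geq(m+1)k$, and so
\begin{equation}\label{growth}
\alpha_m\geq m(m+1).
\end{equation}

A {\em label of depth $m$} is a chain $\F=R_0\subseteq R_1\subseteq\dots\subseteq R_m$ of $\F$-algebras with a common unit such that $\dim R_j\le j+1$ for all $j$. We require the underlying space of $R_j$ to be the span of the first $\dim R_j$ vectors of a fixed infinite basis. Then there are only finitely many labels of each depth.

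\defn
A {\em module tree} $A$ consists of the following data.
\begin{enumerate}
\item[(a)] A rooted tree, in which every node has finite depth. A node $t$ of depth $m$ has a label of depth $m$, which extends the label of its parent. The last algebra of this label is denoted by $R_t$.
\item[(b)] An $R_t$-module $A_t$ for each node $t$. If $s$ is a child of $t$, then $A_s$, regarded as an $R_t$-module, is a submodule of $A_t$.
\end{enumerate}
The module at the root is denoted by $V^A$. For a node $t$ of depth $m$, we write $A(t)$ for the configuration over $R_t$ formed by $A_t$ and the submodules $A_s$, where $s$ ranges over the children of $t$. We apply Section 3 to it with $\alpha=\alpha_m$. The tree $A$ is {\em sparse} if all $A(t)$ are sparse.
\edefn

It is convenient to put $A_t=0$ when $t$ is not a node of $A$.

We regard a module tree as a first order structure. It has a sort for the group $(V^A,+,0)$, a sort of nodes for each label, a constant for the root, and the parent functions. For each label and each $r$ in its last algebra, it also has a function sending $(t,v)$ to $rv$, computed in $A_t$, if $v\in A_t$, and to $0$ otherwise. Thus a substructure $B\subseteq A$ is given by a subtree containing the root and a subgroup $V^B$, such that $B_t=A_t\cap V^B$ is an $R_t$-submodule for each node $t$ of $B$. In this case, $B(t)$ is a part of $A(t)$. We say that $B$ is {\em strong} in $A$, and write $B\le A$, if $B(t)\le A(t)$ for every node $t$ of $B$. This relation is again transitive, and finite intersections and directed unions of strong substructures are strong.

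Let $A$ be a common substructure of $B$ and $C$. Their {\em free amalgam} $E$ over $A$ is defined as follows. Its tree is the union of the trees of $B$ and $C$, taken disjoint over the tree of $A$. We put
$$V^E=V^B\oplus_{V^A}V^C,\qquad E_t=B_t+C_t.$$
If $t$ is a node of $A$, then $B_t\cap C_t=A_t$, so the actions of $R_t$ on $B_t$ and on $C_t$ extend uniquely to $E_t$. By the modular law, $E_t\cap V^B=B_t$ for each node $t$ of $B$, and similarly for $C$. So $B$ and $C$ are substructures of $E$. At a node $t$ of $A$, the configuration $E(t)$ is the sum of the free parts $B(t)$ and $C(t)$, which meet in $A(t)$. At any other node, $E(t)$ equals $B(t)$ or $C(t)$.

Let $\K$ be the class of finite sparse module trees. It has countably many isomorphism types. The tree with one node and zero module is strong in every member of $\K$. If $B,C\in\K$, $A\le B$ and $A\le C$, then by Lemma \ref{amalgam} the free amalgam belongs to $\K$, and both $B$ and $C$ are strong in it. Hence Fra\"\i ss\'e's construction for strong embeddings (see \cite{wa}) yields a countable sparse module tree $M$ such that:
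\begin{enumerate}
\item[(M1)] $M$ is the union of a chain of finite strong substructures;
\item[(M2)] if $A\le M$ and $A\le B\in\K$, then $B$ is isomorphic over $A$ to a strong substructure of $M$;
\item[(M3)] each isomorphism between finite strong substructures of $M$ extends to an automorphism of $M$.
\end{enumerate}
Let $T$ be the theory of $M$.

\begin{proposition}\label{categorical}
$T$ is $\omega$-categorical.
\end{proposition}
{\em Proof.} Fix $k\geq 1$. Let $a$ be a tuple from $M$ of length at most $k$, all of whose nodes have depth less than $k$. We will find a finite $B\le M$ which contains $a$, has depth at most $k$, and whose cardinality is bounded in terms of $k$. There are finitely many isomorphism types of such pairs $(B,a)$. So (M3) and the Ryll-Nardzewski theorem will complete the proof.

Call a node {\em marked} if it lies on the path from the root to a node occurring in $a$. Going down from the root, we select finitely many nodes. At each selected node $t$ of depth $m$ we define finite parts $X_t\subseteq Y_t$ of $M(t)$, where $Y_t$ is strong and $X_t$ has size at most $g(k,m)$.

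The index set of $X_t$ is always the set of marked children of $t$. The root is selected, and there the module of $X_t$ is the span of the vectors occurring in $a$. Suppose $X_t$ has been defined, where $t$ has depth $m<k$. By Lemma \ref{closure}, choose a strong $Y_t\supseteq X_t$ of size at most $F_{\alpha_m}(g(k,m))$. Select all $s\in I_{Y_t}$, and let the module of $X_s$ be the $R_s$-submodule of $M_s$ generated by $M_s\cap V_{Y_t}$. Since $\dim R_s\le m+2$, the size of $X_s$ is at most $g(k,m+1)$.

If $t$ has depth $k$, then it has no marked children, and $\delta(X_t)\le g(k,k)\le\alpha_k$. So $X_t$ is strong by Remark \ref{cheap}. We put $Y_t=X_t$, and the process stops.

Now, going up from the leaves, define for each selected $t$ the $R_t$-module
$$B_t=V_{Y_t}+\sum_{s\in I_{Y_t}}B_s.$$
For $s\in I_{Y_t}$ we have $M_s\cap V_{Y_t}\subseteq B_s\subseteq M_s$. By Lemma \ref{thicken}, $(B_t,I_{Y_t})$ is a strong part of $M(t)$, and $M_s\cap B_t=B_s$. Let $V^B$ be the module $B_t$ at the root. By induction on depth, $M_t\cap V^B=B_t$ for every selected $t$. Hence $V^B$ and the selected nodes form a strong substructure $B$ containing $a$. All sizes in the construction are bounded in terms of $k$. \hfill $\blacksquare$\\

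Let $\C\succ M$ be a monster model. Sparseness is expressed by a set of first order sentences, so $\C$ is a sparse module tree.

\begin{lemma}\label{elementary}
(i) If $N\prec\C$, then $N$ is a directed union of finite strong substructures of $\C$. In particular, $N\le\C$.\\
(ii) Every isomorphism between strong substructures of $\C$ is elementary.
\end{lemma}
{\em Proof.} A finite tuple enumerates a strong substructure iff it satisfies a certain set of formulas, so this property depends only on its type. Hence (i) follows from (M1) and the $\omega$-saturation of $M$ and $N$. For finite substructures, (ii) follows by realizing both types in $M$ and applying (M3).

Let $h:E\to E'$ be an isomorphism between arbitrary strong substructures. By (i), each finite subset of $E$ lies in a finite $B\le\C$. Then $B\cap E\le\C$ and $h[B\cap E]\le E'\le\C$, so $h$ is elementary on $B\cap E$. \hfill $\blacksquare$

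\begin{proposition}\label{stable}
$T$ is stable.
\end{proposition}
{\em Proof.} Let $N\prec\C$ have size $2^{\aleph_0}$, and let $a$ be a finite tuple. For a node $t$ of $N$ and a finite part $X$ of $\C(t)$, the infimum $(*)$ with $Y^*=N(t)$ is approached by countably many finite parts of $N(t)$. Closing off under a choice of such parts, we find a countable $N'\prec\C$ containing $a$ such that $X^*=N'(t)$ and $Y^*=N(t)$ satisfy the assumption of Lemma \ref{independence} at every node $t$ of $N'\cap N$. At these nodes, $N'(t)$ and $N(t)$ are therefore free, and their sum is strong in $\C(t)$.

Let $E$ consist of the nodes of $N'$ and of $N$, together with the group $V^E=V^{N'}+V^N$. We check by induction on depth that for every node $s$ of $E$,
$$\C_s\cap V^E=N'_s+N_s.$$
This is clear for the root. If $s$ is a child of $t$, the induction hypothesis gives $\C_s\cap V^E=\C_s\cap(N'_t+N_t)$. When $t$ belongs to both models, we conclude by freeness. When $t$ belongs to only one of them, so does $s$, and we conclude because this model is a substructure.

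Thus $E$ is a substructure of $\C$, and it is the free amalgam of $N'$ and $N$ over $N'\cap N$. Each $E(t)$ is one of $N'(t)+N(t)$, $N'(t)$ and $N(t)$, so $E\le\C$. By Lemma \ref{elementary}(ii), $\tp(a/N)$ is determined by the countable set $N'\cap N$ and the isomorphism type of the countable structure $(N',a)$ over this set. There are at most $2^{\aleph_0}$ possibilities, and Fact \ref{stab}(i) applies. \hfill $\blacksquare$\\

From now on, $G$ is the group $V^{\C}$ equipped with all relations $\emptyset$-definable in $\C$. Its theory is one-sorted, $\omega$-categorical and stable. By Fact \ref{stab}(ii), the subsets of $G^n$ definable with parameters are the same in $G$ and in $\C$.

\section{Subgroups of infinite ordinal Lascar rank}

We first prove Theorem \ref{B} by intersecting the modules along a branch of the tree. Then we compute ranks in the resulting group and deduce Theorem \ref{A}.

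Given a label $(R_0,\dots,R_m)$ and a finite $R_m$-module $W$, let $B_m(W)$ be the module tree with one node $t_j$ of each depth $j\le m$, labelled by $(R_0,\dots,R_j)$, and with the module $W$ at every node. At a node $t_j$ with $j<m$, every part with non-empty index set has predimension exactly $\alpha_j$. So $B_m(W)\in\K$. At $t_m$, the whole configuration has predimension $\dim W$. Hence Remark \ref{cheap} gives

\begin{remark}\label{path}
If $\dim W\le\alpha_m$, then $B_m(W)$ is strong in every sparse module tree containing it as a substructure.
\end{remark}

\noindent
{\em Proof of Theorem \ref{B}.} Write $R$ as the union of a chain $\F=R_0\subseteq R_1\subseteq\dots$ of finite subalgebras. After repeating terms and choosing a basis, we can assume that each $(R_0,\dots,R_m)$ is a label. By Remark \ref{path}, $B_m(0)\le B_{m+1}(0)$. So (M2) provides a branch $t_0,t_1,\dots$ in $M$ with these labels. Put
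$$P=\bigcap_{m\in\omega}\C_{t_m}.$$
An element $r\in R_j$ acts definably on $\C_{t_j}$, and for $m\geq j$ this action restricts to its action on $\C_{t_m}$. So $R$ acts on $P$ by relatively definable endomorphisms. Countably many parameters from $G$ suffice to define $P$ and the action.

(i) Let $W$ be a countable $R$-module. For every $m$, each finite subset of $W$ lies in a finite $R_m$-submodule $W'$. Since $B_m(0)\le B_m(W')$, property (M2) gives an $R_m$-linear embedding of $W'$ into $M_{t_m}$. By compactness, $W$ embeds into $P$.

(ii) Suppose that $a,b\in P^n$ satisfy the same homogeneous $R$-linear equations. Let $m\geq n$, and let $W_a$ and $W_b$ be the $R_m$-modules generated by the entries of $a$ and of $b$. By (\ref{growth}), their dimension is at most $n(m+1)\le\alpha_m$. Together with $t_0,\dots,t_m$, they form substructures $B_m(W_a)$ and $B_m(W_b)$ of $\C$, which are strong by Remark \ref{path}. The assignment $a\mapsto b$ extends to an isomorphism between them. By Lemma \ref{elementary}, $\tp(a)=\tp(b)$.

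By compactness, each formula without parameters is therefore equivalent on $P$ to a Boolean combination of homogeneous $R$-linear equations. By Fact \ref{stab}(ii), a relatively definable subset of $P^n$ is relatively definable with parameters from $P$. Substituting these parameters, we get (ii). \hfill $\blacksquare$\\

Let $R$ and $P$ be as in Theorem \ref{B}. For a left ideal $I$ of $R$ put
$$P[I]=\{a\in P: ra=0\mbox{ for all }r\in I\},$$
a type-definable subgroup of $G$. The computation below is of a kind familiar from the model theory of modules \cite{pr}. We give the details, as $P$ is only type-definable.

\begin{proposition}\label{rank}
$\U(P[I])=\ell(R/I)$. If $R/I$ is Noetherian, then $P[I]$ is connected.
\end{proposition}
{\em Proof.} We work in $G$. Let $N$ and $N'$ range over small $\aleph_1$-saturated models containing the countably many parameters used to define $P$ and the action. Then $P\cap N$ is an $R$-submodule of $P$. By saturation, if the set in Theorem \ref{B}(ii) is relatively definable over $N$, then the constants in its description can be taken from $P\cap N$.

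For a left ideal $J$ and $c\in P$ consider the conditions
$$x\in P,\qquad rx=rc\ \ (r\in J),\qquad rx\neq b\ \ (r\in R\setminus J,\ b\in P).$$
They are finitely satisfiable. Indeed, embed a direct sum of $\omega$ copies of $R/J$ into $P$, and let $e_0,e_1,\dots$ be the images of the generators $1+J$. For $r\notin J$ the elements $re_i$ are pairwise distinct, so any finitely many of the conditions hold for almost all $c+e_i$. By Theorem \ref{B}(ii), the conditions determine a complete global type $q_{J,c}$. It is $N$-invariant whenever $c\in N$.

For $a\in P$ define the left ideal $J(a/N)=\{r\in R:ra\in N\}$.\\[3mm]
{\bf Claim} $\U(a/N)=\ell(R/J(a/N))$.\\[2mm]
{\em Proof of Claim.} Put $J=J(a/N)$. By saturation, there is $c\in P\cap N$ with $rc=ra$ for all $r\in J$. Then $a$ realizes $q_{J,c}|N$, and by Fact \ref{stab}(iii), $q_{J,c}$ is the global non-forking extension of $\tp(a/N)$. Let $N'\succ N$. Then $a$ realizes $q_{J,c}|N'$ iff $J(a/N')=J$. So $\tp(a/N')$ forks over $N$ iff $J(a/N')\supsetneq J$.

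Conversely, let $J'\supsetneq J$ be any left ideal. Choose $N'\succ N$ containing $a$, and let $a'$ realize $q_{J',a}|N'$. Then $J(a'/N')=J'$. For $r\in J'$ we have $ra'=ra$, and for $r\notin J'$ we have $ra'\notin N'$. Hence $a'$ realizes $q_{J,c}|N=\tp(a/N)$.

So the ideals attached to forking extensions of $\tp(a/N)$ are exactly the left ideals properly containing $J$. Every type has a non-forking extension, of the same rank, to an $\aleph_1$-saturated model. Therefore $\U$ and $\ell$ satisfy the same recursion, and the Claim follows. \hfill $\square$\\

If $a\in P[I]$, then $J(a/N)\supseteq I$, with equality iff $a$ realizes $q_{I,0}|N$. By the Claim, $\U(P[I])=\ell(R/I)$. If this is an ordinal, then $P[I]$ has a unique type of maximal rank over each $N$. As translations preserve rank, $P[I]$ has no proper relatively definable subgroup of finite index. \hfill $\blacksquare$\\

\noindent
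{\em Proof of Theorem \ref{A}.} We already know that $G$ is $\omega$-categorical and stable.

(i) The trivial subgroup has rank 0. Let $0<\gamma<\omega_1$, and let $W$ be an $\F$-vector space with basis $(v_\xi)_{\xi<\gamma}$. For $\zeta\le\xi<\gamma$ let $e_{\xi\zeta}$ be the endomorphism of $W$ sending $v_\zeta$ to $v_\xi$ and all other basis vectors to 0. The identity and the $e_{\xi\zeta}$ span a countable algebra $R$. It is locally finite, because the identity and the $e_{\xi\zeta}$ with both indices in a given finite set span a subalgebra.

We have $W=Rv_0$, so $W\cong R/I$ for some left ideal $I$. The submodules of $W$ are exactly
$$W_\beta=\langle v_\xi:\beta\le\xi<\gamma\rangle,\qquad\beta\le\gamma,$$
since a non-zero vector whose support has least element $\beta$ generates $W_\beta$. By induction, $\ell(W/W_\beta)=\beta$, and in particular $\ell(W)=\gamma$. By Theorem \ref{B} and Proposition \ref{rank}, $P[I]$ is a connected type-definable subgroup of rank $\gamma$.

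(ii) Let $S$ be the sort of nodes with label $(\F,\F)$, and consider the subgroups $\C_s$ for $s\in S$. The set $S$ is infinite, by (M2) applied to free amalgams of copies of $B_1(0)$ over the root. By Remark \ref{path} and Lemma \ref{elementary}, all elements of $S$ have the same type. Each $\C_s$ is infinite, by (M2) applied to the extensions $B_1(0)\le B_1(W)$.

If $s\neq s'$ and $0\neq v\in\C_s\cap\C_{s'}$, then at the root we get
$$\delta(\langle v\rangle,\{s,s'\})=1+2\alpha_0-2<0,$$
contradicting sparseness. So the intersections are pairwise trivial. The relation `$x$ and $y$ lie in a common $\C_s$ with $s\in S$' is $\emptyset$-definable in $G$, and it defines $\C_s$ from any of its non-zero elements. Thus the family is uniformly definable in $G$.

Suppose that some $\C_s$ is commensurable with an $\acl^{eq}(\emptyset)$-definable subgroup $K$. Applying automorphisms of $\C$, we see that every member of the family is commensurable with one of the finitely many conjugates of $K$. Then two distinct members are commensurable, which is impossible for infinite groups with trivial intersection.

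Finally, $G$ is not superstable by Fact \ref{EW}. It is not one-based, because by \cite{hp} each definable subgroup of a one-based group is commensurable with an $\acl^{eq}(\emptyset)$-definable one. \hfill $\blacksquare$

\begin{corollary}
The theory of $G$ has:\\
(i) a regular type orthogonal to all types of finite rank;\\
(ii) a stationary type of rank 1 whose geometry is projective over the algebraic closure of $\F$.
\end{corollary}
{\em Proof.} (i) Take the generic type of a connected subgroup of rank $\omega$, and use Fact \ref{stab}(iv).

(ii) Let $R$ be the algebraic closure of $\F$. By Proposition \ref{rank}, $P$ is connected of rank 1. Let $N$ be as in the proof of that proposition. By Theorem \ref{B}(ii), elements of $P$ are algebraically independent over $N$ iff they are $R$-linearly independent modulo $P\cap N$. So the generic type of $P$ over $N$ is as required. \hfill $\blacksquare$\\

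We close by checking that Theorem \ref{A}(i) realizes all possible ordinals.

\begin{remark}\label{countable}
In a countable stable theory, every ordinal value of Lascar rank is countable.
\end{remark}
{\em Proof.} Each type is a non-forking extension of a type over a countable set, and so ranks can be computed using countable parameter sets. Code a type over an enumerated countable set by a complete type in countably many variables over $\emptyset$. On these codes, the relations of being an extension and of being a forking extension are analytic. On the extensions of a fixed type of ordinal rank, the second relation is well-founded. Its height is countable by the boundedness theorem for analytic well-founded relations \cite[Theorem 31.1]{ke}. \hfill $\blacksquare$

\begin{thebibliography}{99}

\bibitem{bcm}
W. Baur, G. Cherlin, A. Macintyre, {\em Totally categorical groups and rings}, J. Algebra 57, 407--440, 1979.

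\bibitem{chl}
G. Cherlin, L. Harrington, A. H. Lachlan, {\em $\aleph_0$-categorical, $\aleph_0$-stable structures}, Ann. Pure Appl. Logic 28, 103--135, 1985.

\bibitem{ev}
D. M. Evans, {\em $\aleph_0$-categorical structures with a predimension}, Ann. Pure Appl. Logic 116, 157--186, 2002.

\bibitem{ew}
D. M. Evans, F. O. Wagner, {\em Supersimple $\omega$-categorical groups and theories}, J. Symb. Logic 65, 767--776, 2000.

\bibitem{gu}
T. H. Gulliksen, {\em A theory of length for Noetherian modules}, J. Pure Appl. Algebra 3, 159--170, 1973.

\bibitem{he}
B. Herwig, {\em Weight $\omega$ in stable theories with few types}, J. Symb. Logic 60, 353--373, 1995.

\bibitem{hr}
E. Hrushovski, {\em A stable $\aleph_0$-categorical pseudoplane}, unpublished notes, 1988.

\bibitem{hp}
E. Hrushovski, A. Pillay, {\em Weakly normal groups}, in: Logic Colloquium '85, North-Holland, 233--244, 1987.

\bibitem{ke}
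A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kw}
K. Krupi\'nski, F. O. Wagner, {\em Small, $nm$-stable compact $G$-groups}, Israel J. Math. 194, 907--933, 2013.

\bibitem{la}
A. H. Lachlan, {\em Two conjectures regarding the stability of $\omega$-categorical theories}, Fund. Math. 81, 133--145, 1974.

\bibitem{ne}
L. Newelski, {\em Small profinite structures}, Trans. Amer. Math. Soc. 354, 925--943, 2002.

\bibitem{pi}
A. Pillay, {\em Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{pr}
M. Prest, {\em Model Theory and Modules}, Cambridge University Press, 1988.

\bibitem{wa}
F. O. Wagner, {\em Relational structures and dimensions}, in: Automorphisms of First-Order Structures, Oxford University Press, 153--180, 1994.

\end{thebibliography}
\end{document}
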